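\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter1 }

\begin{document}

\begin{center}
{\bf SHARP CONDITIONS FOR WEIGHTED EMPIRICAL PROCESSES\\
OF STATIONARY SEQUENCES}\footnote{{\it Key words and phrases.}
Chaining, Chibisov--O'Reilly theorem, empirical process, linear process,
martingale, projective criterion, strong mixing, weak convergence.}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract:} Under one projective dependence condition, which
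needs no conditional density, the weighted empirical process of a stationary
sequence converges weakly if and only if the marginal law passes the
Chibisov--O'Reilly test. This strengthens a theorem of Wu (2004) and answers
his question on moments. Counterexamples show that the logarithmic factor in
the dependence condition is optimal. For strongly mixing sequences we prove
weighted convergence under the Doukhan--Massart--Rio condition. In particular,
Donsker's theorem holds whenever the mixing coefficients are summable.

\section{Introduction}

Let $F_n$ be the empirical distribution function of a stationary sequence with
marginal distribution function $F$, and let $R_n=\sqrt n(F_n-F)$. Statistics
that are sensitive to the tails call for the weak convergence of $WR_n$, where
$W$ is an unbounded weight. For independent observations, Chibisov (1964) and
O'Reilly (1974) determined exactly which weights are admissible; see also
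Cs\"org\H o et al.\ (1986).

Under dependence, the results known to us give only sufficient conditions.
Shao and Yu (1996) treated mixing and associated sequences. Wu (2004, Theorem
1; see also Wu, 2008) treated causal functions of iid variables, with
$W(t)=(1+|t|)^{\nu/2}$. He made four assumptions: a moment of order larger than
$\nu$, an integrability condition on the conditional density, a short-range
dependence condition on that density, and another on its derivative. He asked
whether the moment of order $\nu$, or a logarithmic weakening of it, is enough.

More is known when $W\equiv1$. Rio (2000) proved convergence when the strong
mixing coefficients are $O(n^{-1-\delta})$, and left the sufficiency of
summable coefficients as a conjecture (see Rio, 2017, Chapter 7). Dedecker
(2010) obtained convergence under the same rate for a coefficient $\beta_2$
built from pairs of indicators, and Dedecker, Merlev\`ede and Rio (2013) added a
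strong approximation. Berkes, H\"ormann and Schauer (2009) and Phandoidaen and
Richter (2021) used coupling conditions. For the empirical process in $L^p$,
$p<\infty$, Cuny (2017) showed that the projective conditions of Hannan (1973)
and of Maxwell and Woodroofe (2000) suffice.

We show that, of Wu's four assumptions, only the dependence condition on the
density has to be kept. Under it, the criterion for convergence is the same as
for independent data. That last assumption can in turn be replaced by a
condition of Hannan or Maxwell--Woodroofe type on conditional distribution
functions. In the uniform norm these conditions need an extra factor
$\sqrt{\log n}$, and no smaller factor will do. By a different argument we
prove Rio's conjecture, in a weighted form.

Section 2 defines the dependence coefficients, and Section 3 states the main
results. Section 4 applies them to linear processes. Section 5 contains two
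martingale inequalities, and the three main theorems are proved in Sections
6--8.

\section{Preliminaries}

Let $T$ be an invertible, ergodic, measure preserving map of a probability
space, and let $\F_i=T^{-i}\F_0$ be an increasing filtration. Let
$X_i=X_0\circ T^i$, where $X_0$ is $\F_0$-measurable and independent of
$\bigcap_i\F_i$. This includes all {\it causal processes}
$X_i=J(\ldots,\varepsilon_{i-1},\varepsilon_i)$ with iid $\varepsilon_i$.
Unless stated otherwise, $F$ is continuous. Write $\|\cdot\|$ for the $L^2$
norm, $\E_i=\E(\cdot|\F_i)$, $\PP_i=\E_i-\E_{i-1}$ and
\[
\xi_i(t)=\one_{X_i\le t}-F(t),\quad S_n=\sum_{i=1}^n\xi_i=\sqrt nR_n,\quad
D_j=\PP_0\xi_j,\quad V_n=\E_0S_n .
\]
We take right-continuous versions of these functions and give them the value
$0$ at $\pm\infty$. For $I=(s,t]$ we write $g(I)=g(t)-g(s)$. The letters $C,c$
denote positive constants that do not depend on $n$. In Sections 5 and 6 they
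are absolute.

A {\it weight} is a continuous function $W$ with $W(0)=1$ that is
nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. We study the
two conclusions of Wu's theorem:
\begin{itemize}
\item[(B)] $\sup_n\E[\sup_tW^2(t)R_n^2(t)]<\infty$;
\item[(C)] $WR_n$ converges weakly in $\ell^\infty(\R)$ to a tight Gaussian
process.
\end{itemize}
Property (C) amounts to Gaussian finite-dimensional limits together with
asymptotic tightness. If it holds, then for the $L^2$ pseudometric of the
limit, $\R$ is totally bounded, the limit has uniformly continuous paths, and
$WR_n$ is asymptotically equicontinuous (van der Vaart and Wellner, 1996,
Section 1.5).

Let $\zeta$ be a random function on an interval $A$, and let $m\ge1$. Define
\[
[\zeta]_{A,m}=\inf\big\{\sqrt{\log(m+2)}\,\|Y\|+(\E|Z|^2)^{1/2}\big\}.
\]
The infimum is over all random variables $Y$, random elements $Z$ of a
separable Hilbert space, and nonrandom vectors $e_t$ with $|e_t|\le1$, such
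that $|\zeta(t)-\langle Z,e_t\rangle|\le Y$ a.s.\ for each $t\in A$. For every
finite $\T\subset A$,
\begin{equation}\label{eq:norm}
\big\|\max_\T|\zeta|\big\|\le[\zeta]_{A,m}
\le\sqrt{\log(m+2)}\,\big\|\sup_A|\zeta|\big\| .
\end{equation}
The Hilbert space term lets a smooth $\zeta$ avoid the logarithm. Our
dependence coefficient is $\Delta(A)=\min\{\Delta_1(A),\Delta_2(A)\}$, where
\[
\Delta_1(A)=\inf_\pi\sum_{m=1}^\infty[D_{\pi(m)}]_{A,m},\qquad
\Delta_2(A)=\sum_{r=0}^\infty2^{-r/2}[V_{2^r}]_{A,2^r},
\]
and $\pi$ ranges over the permutations of $\{1,2,\ldots\}$. The {\it shells}
of $W$ are the nonempty intervals among
$A_k^\pm=\{t:\pm t\ge0,\ 2^k\le W(t)\le2^{k+1}\}$, $k\ge0$. With
$\Delta(\emptyset)=0$, put
\[
\Delta_W^2=\sum_{k=0}^\infty4^k\{\Delta^2(A_k^-)+\Delta^2(A_k^+)\},\qquad
v_k=4^k\,\p\{W(X_0)\ge2^k\}.
\]
An iid sequence with its natural filtration has $\Delta_W=0$.

\section{Empirical distribution functions}

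\subsection{A Chibisov--O'Reilly theorem}

\begin{theorem}\label{th:main}
Assume $\Delta_W<\infty$.

(i) Property {\rm(B)} holds if and only if $\E W^2(X_0)<\infty$. Moreover, with
an absolute constant $C$,
\begin{equation}\label{eq:max}
\E\Big[\sup_tW^2(t)R_n^2(t)\Big]\le C\{\E W^2(X_0)+\Delta_W^2\}.
\end{equation}

(ii) Property {\rm(C)} holds if and only if
\begin{equation}\label{eq:CO}
\sum_{k=0}^\infty\exp(-\epsilon/v_k)<\infty\quad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

Here $\exp(-\epsilon/0)=0$. To compare with Wu (2004), suppose that $X_{j+1}$
has a conditional density $f(\cdot|\F_j)$, and let
\[
\sigma_\nu=\sum_{j=0}^\infty\Big\{\int_\R\|\PP_0f(x|\F_j)\|^2
(1+|x|)^{1+\nu}dx\Big\}^{1/2}.
\]
This is $\sigma(f_\varepsilon,w_{1+\nu})$ in his notation.

\begin{corollary}\label{cor:wu}
Let $\nu>0$, $W(t)=(1+|t|)^{\nu/2}$ and $\sigma_\nu<\infty$. Then {\rm(B)}
holds if and only if $\E|X_0|^\nu<\infty$, and {\rm(C)} holds if and only if
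\begin{equation}\label{eq:CO2}
\int_1^\infty\exp\Big\{-\frac{\epsilon}{x^\nu\p(|X_0|>x)}\Big\}\frac{dx}x
<\infty\quad\text{for every }\epsilon>0 .
\end{equation}
\end{corollary}

\begin{proof}
Let $\beta_k=\max A_k^-$ and $\rho^2(x)=(1+|x|)W(x)$, so that
$\int_{-\infty}^{\beta_k}\rho^{-2}=2^{1-k}/\nu$. For $t\in A_k^-$, $D_j(t)$ is
the inner product in $L^2(-\infty,\beta_k)$ of $\rho\,\PP_0f(\cdot|\F_{j-1})$
and $\rho^{-1}\one_{(-\infty,t]}$. Hence
\[
4^k[D_j]^2_{A_k^-,j}\le\frac{2^{k+1}}\nu\int_{-\infty}^{\beta_k}
\|\PP_0f(x|\F_{j-1})\|^2\rho^2(x)\,dx .
\]
The right shells are treated in the same way. Since
$\sum_{k:2^k\le W(x)}2^k\le2W(x)$, Minkowski's inequality gives
$\Delta_W\le2\nu^{-1/2}\sigma_\nu$. Finally, \eqref{eq:CO} and \eqref{eq:CO2}
are equivalent because $\p(|X_0|>x)$ is monotone.
\end{proof}

Theorem 1 of Wu (2004) has $\nu=2\gamma/q$ with $q>2$. Its hypotheses include
$\sigma_\nu<\infty$ and $\E|X_0|^\gamma<\infty$, so it is contained in
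Corollary \ref{cor:wu}. The corollary also settles both parts of his question.
Condition \eqref{eq:CO2} follows from $\E|X_0|^\nu<\infty$, and also from
$x^\nu\p(|X_0|>x)\log\log x\to0$. It does not follow from
$\E[|X_0|^\nu/\log(2+|X_0|)]<\infty$. To see this, spread mass $4^{-i^2}$ over
$A^+_{i^2}$ for each $i\ge1$, and the remaining mass over $A_0^+$. Then that
expectation is finite, but $v_{i^2}\ge1$.

\subsection{Sharpness of the dependence condition}

Let $W\equiv1$ in this subsection, and define
\[
\tau_j=\int\E|\E_0\xi_j(t)|\,dF(t),\qquad
\vartheta_j^2=\int\|D_j(t)\|^2dF(t).
\]

\begin{corollary}\label{cor:unw}
Each of the following conditions implies {\rm(B)} and {\rm(C)}:
\begin{itemize}
\item[(a)] $\sum_j\sqrt{\log(j+2)}\,\|\sup_t|D_j(t)|\|<\infty$;
\item[(b)] $\sum_r2^{-r/2}\sqrt{r+1}\,\|\sup_t|V_{2^r}(t)|\|<\infty$;
\item[(c)] $\sum_j(j^{-1}\tau_j\log j)^{1/2}<\infty$;
\item[(d)] $\vartheta_j=O(j^{-a})$ for some $a>5/4$.
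\end{itemize}
\end{corollary}

\begin{proof}
Cases (a) and (b) follow from \eqref{eq:norm}. For every distribution function
$H$ and $q\ge1$,
\begin{equation}\label{eq:mono}
\sup|H-F|^{q+1}\le(q+1)\int|H-F|^qdF .
\end{equation}
Indeed, if $H(t)-F(t)=h>0$, then $F(t)\le1-h$ and
$H(s)-F(s)\ge h-\{F(s)-F(t)\}$ for $s\ge t$. The case $h<0$ is symmetric.

With $q=1$ we get $\|\sup|V_n|\|\le\sum_{j\le n}\sqrt{2\tau_j}$, so (c)
implies (b). In case (d) we may assume $a<3/2$. By orthogonality of the
projections,
\[
\int\|V_n(t)\|^2dF(t)\le\sum_{i\ge0}\Big(\sum_{j=1}^n\vartheta_{i+j}\Big)^2
=O(n^{3-2a}).
\]
Now \eqref{eq:mono} with $q=2$ and $H=F+V_n/n$ gives
$\E\sup|V_n|^3=O(n^{4-2a})$. Since $(4-2a)/3<1/2$, (b) holds.
\end{proof}

Condition (c) holds if $\tau_j=O(j^{-1}\log^{-3-\delta}j)$. Dedecker (2010)
requires $\beta_2(j)=O(j^{-1-\delta})$, and $\tau_j\le\beta_2(j)$. So in our
setting both the coefficient and the rate are weakened. The next result shows
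that the logarithms in (a) and (b), and the exponent in (d), are optimal.

\begin{theorem}\label{th:sharp}
There are causal processes, with uniform marginals and with conditional
densities between $1/2$ and $3/2$ on $[0,1]$, of each of the following kinds.

(i) For any prescribed sequence $0\le b_j=o(\sqrt{\log j})$,
\begin{equation}\label{eq:b}
\sum_jb_j\big\|\sup_t|D_j(t)|\big\|
+\sum_i2^{-i/2}b_{2^i}\big\|\sup_t|V_{2^i}(t)|\big\|<\infty,
\end{equation}
but $\sup_t|R_n(t)|$ is not bounded in probability.

(ii) $\vartheta_j=O(j^{-5/4})$ and $\sup_t\|D_j(t)\|=O(j^{-a})$ for all
$a<5/4$, but {\rm(C)} fails.
\end{theorem}

With $b_j\equiv1$ we see that the conditions of Hannan and of Maxwell and
Woodroofe, even taken together, do not suffice in the uniform norm.

\subsection{Strongly mixing sequences}

Let $\alpha_0=1$. For $k\ge1$ let $\alpha_k=\sup|\p(E\cap E')-\p(E)\p(E')|$,
where $E\in\sigma(X_i,i\le0)$ and $E'\in\sigma(X_i,i\ge k)$. For a random
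variable $U$ let $Q_U(u)=\inf\{x\ge0:\p(|U|>x)\le u\}$.

\begin{theorem}\label{th:mix}
Let $(X_i)$ be strictly stationary with continuous $F$. If
\begin{equation}\label{eq:DMR}
\sum_{k=0}^\infty q_k<\infty,\qquad\text{where }
q_k=\int_0^{\alpha_k}Q^2_{W(X_0)}(u)\,du,
\end{equation}
then {\rm(B)} and {\rm(C)} hold. For $W\equiv1$ they hold whenever
$\sum_k\alpha_k<\infty$, with no assumption on $F$.
\end{theorem}

\begin{remark}
Doukhan, Massart and Rio (1994) introduced \eqref{eq:DMR} for the central
limit theorem for a single function, and it is essentially sharp already for
that purpose; see also Bradley (1997). For $W\equiv1$, Theorem \ref{th:mix}
proves Rio's conjecture. It also removes the factor $\log^2n$ from the order of
his bound on $\E\sup_tR_n^2(t)$ (Rio, 2000, Proposition 7.1), which is
discussed in Remark 1 of Wu (2004). The weighted theorem of Shao and Yu (1996)
needs $\alpha_n=O(n^{-a})$ with $a>1+\sqrt2$.
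\end{remark}

\section{Application to linear processes}

Let $X_n=\sum_{j\ge0}a_j\varepsilon_{n-j}$, with iid $\varepsilon_i$ and
$a_0=1$.

\begin{theorem}\label{th:lin}
Let $\nu=0$ or $\nu>2$. Assume that $\sum|a_j|<\infty$, that
$\E|\varepsilon_0|^{\max(2,\nu)}<\infty$, and that $\varepsilon_0$ has a
bounded density. Then {\rm(B)} and {\rm(C)} hold with $W(t)=(1+|t|)^{\nu/2}$.
\end{theorem}

From a moment of order $\nu>2$, Corollary 2 of Wu (2004) obtains the weight
$(1+|t|)^{\nu/2-1}$, and it needs two derivatives of the density. The moment of
order $\nu$ is necessary for (B). Weights with $0<\nu\le2$ are covered here
only when some moment of order larger than $2$ is finite.

\begin{proof}
We show that $\Delta_W<\infty$. For a shell $A=A_k^\pm$ let $w_A=2^k$ and
$x_A=\min_{t\in A}|t|$. Then
\begin{equation}\label{eq:shellsum}
\sum_Aw_A^2\one_{|x|\ge x_A/2}\le CW^2(x).
\end{equation}
Let $X_j^*$ be $X_j$ with $\varepsilon_0$ replaced by an independent copy
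$\varepsilon_0^*$. Then $D_j=\E_0\psi_j$, where
$\psi_j(t)=\one_{X_j\le t}-\one_{X_j^*\le t}$, and
\begin{equation}\label{eq:psi}
\sup_A|\psi_j|\le\one_{|X_j|\ge x_A}+\one_{|X_j^*|\ge x_A}.
\end{equation}
So each single lag makes a finite contribution to $\Delta_W$. Also $D_j=0$ if
$a_j=0$. We may therefore fix $r\ge1$ with $a_r\ne0$ and consider only $j>r$.

Let $B=\{|a_j\varepsilon_0|\le1,|a_j\varepsilon_0^*|\le1\}$ if $\nu>2$, and let
$B$ be the sure event if $\nu=0$. For $\nu>2$, \eqref{eq:shellsum} and
\eqref{eq:psi} give
\[
\sum_Aw_A^2\big\|\sup_A|\E_0(\one_{B^c}\psi_j)|\big\|^2
\le C\E[\one_{B^c}W^2(X_j)]\le C|a_j|^\nu .
\]
Let $g_1,g_2$ be the densities of $\varepsilon_0$ and $a_r\varepsilon_0$, and
let $U=X_j-\varepsilon_j-a_r\varepsilon_{j-r}-a_j\varepsilon_0$. Integrating
out $\varepsilon_j$ and $\varepsilon_{j-r}$, we get
\[
\E_0[\one_B\psi_j(t)]=\int g_1(t-x)h(x)\,dx,\qquad
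h(x)=\E_0\Big[\one_B\int_{a_j\varepsilon_0}^{a_j\varepsilon_0^*}
g_2(x-U-y)\,dy\Big].
\]
Since $\int g_2^2(x-z)W^2(x)dx\le CW^2(z)$, the Cauchy--Schwarz inequality
gives $\E\int h^2W^2\le Ca_j^2$. Put
$\rho_A^2(x)=\one_{|x|\ge x_A/2}+\p(|\varepsilon_0|\ge x_A/2)$. For $t\in A$ we
have $\int g_1^2(t-x)\rho_A^{-2}(x)dx\le2\sup g_1$, where $0/0=0$. By
\eqref{eq:shellsum}, $\sum_Aw_A^2\rho_A^2\le CW^2$. Taking $Z$ to be a constant
multiple of $h\rho_A\in L^2(\R)$, we find
\[
\Big(\sum_Aw_A^2[D_j]^2_{A,m}\Big)^{1/2}
\le C|a_j|+C\one_{\nu>2}\sqrt{\log(m+2)}\,|a_j|^{\nu/2}.
\]
As $\sum|a_j|<\infty$, there is a permutation with $|a_{\pi(m)}|=O(1/m)$. With
$j=\pi(m)$ the right side is summable in $m$, and Minkowski's inequality
completes the proof.
\end{proof}

\section{Inequalities}

In this section $(\mathcal G_i)$ is any filtration and
$\mathcal Q_i=\E(\cdot|\mathcal G_i)-\E(\cdot|\mathcal G_{i-1})$.

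\begin{lemma}\label{lem:type}
Let $\zeta_i=\zeta\circ T^{k_i}$ for some integers $k_i$. If $\T\subset A$ has
at most $(m+1)^{100}$ points, then
\[
\Big\|\max_{t\in\T}\Big|\sum_{i=1}^N\mathcal Q_i\zeta_i(t)\Big|\Big\|
\le C\sqrt N\,[\zeta]_{A,m}.
\]
\end{lemma}

\begin{proof}
Write $\zeta(t)=\eta(t)+\langle Z,e_t\rangle$ with $|\eta(t)|\le Y$. By
orthogonality, the second term contributes at most $(N\E|Z|^2)^{1/2}$. For the
first, let $p=100\log(m+2)$. On $\R^\T$ we have
$|x|_\infty\le|x|_p\le e|x|_\infty$. Martingale differences in $\ell^p$,
$p\ge2$, satisfy $\E|\sum d_i|_p^2\le(p-1)\sum\E|d_i|_p^2$ (Pinelis, 1994). So
the first term contributes at most $2e\sqrt{pN}\|Y\|$.
\end{proof}

\begin{lemma}\label{lem:freed}
Let $b\ge1$, and let $\eta_i$ be $\mathcal G_i$-measurable with
$0\le\eta_i\le b$. Put $M=\sum_{i\le N}\mathcal Q_i\eta_i$ and
$\Lambda=\sum_{i\le N}\E(\eta_i|\mathcal G_{i-1})$. If $\lambda\ge0$ and
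$\|(\Lambda-\lambda)_+\|\le\sigma$, then for $x>0$,
\[
\p(|M|>x)\le2\exp\{-x^2/(4b\lambda)\}+C(b^{14}+\sigma^2)x^{-7/2}.
\]
\end{lemma}

\begin{proof}
We may assume $x\ge1$. The predictable variation $\langle M\rangle$ is at most
$b\Lambda$. Freedman's (1975) inequality states that
$\p(|M|>x,\langle M\rangle\le v)\le2\exp\{-x^2/(2v+2bx)\}$. Taking
$v=b(\lambda+x^{7/4})$ and using Chebyshev's inequality for $\Lambda$, we get
\[
\p(|M|>x)\le2\exp\{-x^2/(4b\lambda)\}+2\exp\{-x^{1/4}/(8b)\}
+\sigma^2x^{-7/2}.
\]
It remains to apply $e^{-y}\le Cy^{-14}$ to the middle term.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Wu (2004) splits $S_n$ into one martingale and a smooth remainder. We split it
into martingales $M_0,M_1,\ldots$, and use the dependence condition to bound
$M_m$ only on a grid of about $m^{100}$ points. This is the source of the
factor $\sqrt{\log m}$. On finer scales Lemma \ref{lem:freed} applies, because
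the conditional variances are dominated by conditional empirical measures,
which are close to $F$. Phandoidaen and Richter (2021) also chain a martingale
part, but under a separate dependence assumption on its conditional variance.

\subsection{A martingale decomposition}

\begin{lemma}\label{lem:dec}
Let $\Delta=\Delta(A)<\infty$ and $M_0=\sum_{i=1}^n\PP_i\xi_i$. There are
numbers $\theta_m,\epsilon_n\ge0$ with $\sum_m\theta_m\le C\Delta$,
$\epsilon_n\le C\Delta$ and $\epsilon_n\to0$, and for each $n$ a decomposition
$S_n=M_0+\sum_{m\ge1}M_m+\rho_n$ on $A$, with the following properties.
\begin{itemize}
\item[(a)] If $m\ge1$, $\T\subset A$ and $|\T|\le(m+1)^{100}$, then
$\|\max_\T|M_m|\|\le\sqrt n\theta_m$.
\item[(b)] If $\T\subset A$ is finite, then
$\|\max_\T|\rho_n|\|\le\sqrt n\epsilon_n$.
\item[(c)] If $m\ge0$ and $I$ has its endpoints in $A\cup\{-\infty\}$, then
Lemma \ref{lem:freed} applies to $M_m(I)$ with $b=m+1$, $\lambda=nF(I)$ and
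$\sigma=C\sqrt n\Delta$.
\end{itemize}
In particular,
\begin{equation}\label{eq:point}
\|S_n(t)-M_0(t)\|\le C\sqrt n\,\Delta,\qquad t\in A.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Delta=\Delta_1(A)$. Choose $\pi$ with
$\sum_m[D_{\pi(m)}]_{A,m}\le2\Delta$; if $\Delta=0$, any $\pi$ will do. Put
$\pi(0)=0$, $M_m=\sum_{i=1}^n\PP_{i-\pi(m)}\xi_i$ and $\rho_n=0$. Then (a) is
Lemma \ref{lem:type}. For (c) take $\eta_i=\E_{i-\pi(m)}\one_{X_i\in I}$. Then
$\Lambda-nF(I)$ is the sum of the $M_{m'}(I)$ with $\pi(m')>\pi(m)$, and (a)
bounds its norm.

If $\Delta=\Delta_2(A)$, we use the dyadic decomposition that goes back to
Peligrad and Utev (2005); see also Cuny (2017). For $m=1,2,4,\ldots$ let
\[
B_m=\sum_{0\le i<\lfloor n/m\rfloor}V_m\circ T^{im},\qquad
M_m=\sum_{0\le i<\lfloor n/(2m)\rfloor}
\{V_m\circ T^m-\E_0(V_m\circ T^m)\}\circ T^{2im}.
\]
Let $M_m=0$ for the other $m\ge1$. We have $B_1=S_n-M_0$, and $B_m=0$ for
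$m>n$. Since $V_{2m}=V_m+\E_0(V_m\circ T^m)$, the difference $B_m-B_{2m}-M_m$
is either zero or a single shift of $V_m$. Let $\rho_n$ be the sum of these
differences. Lemma \ref{lem:type} gives (a) with
$\theta_m=Cm^{-1/2}[V_m]_{A,m}$. By \eqref{eq:norm}, (b) holds with
$\epsilon_n=n^{-1/2}\sum_{2^r\le n}[V_{2^r}]_{A,2^r}$. This is at most $\Delta$
and tends to $0$ by dominated convergence.

By telescoping, $\|B_m(t)\|\le C\sqrt n\Delta$. For (c) take
$\eta_i=V_m(I)\circ T^{(2i+1)m}+mF(I)$, which lies in $[0,m]$, and
$\mathcal G_i=\F_{(2i+2)m}$. Then $\E_{2im}\eta_i$ is at most the conditional
expectation of the number of visits to $I$ at the times
$2im+1,\ldots,(2i+2)m$. Hence $\Lambda\le nF(I)+B_{2m}(I)$. For $m=0$ we have
$\Lambda=nF(I)+B_1(I)$.
\end{proof}

\subsection{Analysis of $R_n$ on one shell}

\begin{lemma}\label{lem:shell}
Let $A=[s_0,s_1]\subset[-\infty,0]$ and $\Delta=\Delta(A)<\infty$. Put
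$u=\sqrt{F(s_1)}+\Delta$ and $a=\sqrt n\,u$. Then $\{R_n(t),t\in A\}$ is
asymptotically tight, and $\|\sup_A|R_n|\|\le Cu$. If $a\ge1$, then for $x>0$,
\begin{equation}\label{eq:shell}
\p\Big(\sup_A|R_n|>x\Big)\le
C\big\{e^{-cx^2/u^2}+(u/x)^{7/2}a^{-1/8}+\Delta^2/x^2\big\}.
\end{equation}
\end{lemma}

\begin{proof}
If $u=0$, then $R_n=0$ on $A$. If $a<1$, then $\sqrt nF(s_1)\le u$. By
monotonicity $\sup_A|R_n|\le|R_n(s_1)|+u$, which has norm at most $Cu$ by
\eqref{eq:point}. From now on let $a\ge1$.

Choose nested sets $\T_l$, with $\T_0=\{s_0,s_1\}$, that cut $A$ into $2^l$
cells of equal $F$-measure. Let $L$ be the least integer with
$2^L\ge a^{1.1}$. Define
\[
H_l=\sum_{0\le m\le2^{l/100}}\max_I|M_m(I)|,\qquad
\Xi=a^{-1}\max_{0\le l\le L}2^{l/100}H_l .
\]
Here $I$ runs over the cells of level $l$, together with $(-\infty,s_0]$ when
$l=0$. In all cases $nF(I)\le a^22^{-l}$.

Write $\mu=2^{l/100}$. If $H_l>za/\mu$, then $|M_m(I)|>za/(2\mu^2)$ for one of
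at most $4\mu2^l$ pairs $(m,I)$. Apply Lemma \ref{lem:freed} with $b=2\mu$,
$\lambda=a^22^{-l}$ and $\sigma=Ca$. This gives
\[
\p(H_l>za/\mu)\le8\mu2^l\exp\{-z^22^l/(32\mu^5)\}
+C2^l\mu^{22}a^{-3/2}z^{-7/2}.
\]
Since $\sum_{l\le L}2^{1.22l}\le Ca^{1.342}$, summing over $l$ yields
\begin{equation}\label{eq:Xi}
\p(\Xi>z)\le Ce^{-z^2/32}+Cz^{-7/2}a^{-1/8},\qquad z\ge1 .
\end{equation}
In particular $\|\Xi\|\le C$.

For $k\le L$ let $\omega_k$ be the maximum, over the cells $(s,s']$ of level
$k$, of $\sup_{s\le t\le s'}|R_n(t)-R_n(s)|$. If $t\in\T_L\cap[s,s']$, then
$(s,t]$ is a union of consecutive cells of strictly increasing levels between
$k$ and $L$. For $m\ge1$ let $l(m)$ be the largest $l$ with $2^l\le m^{100}$.
The increment of $M_m$ over a cell of level $l>l(m)$ is accounted for in $H_l$,
and so is that of $M_0$ at every level. The cells of levels at most $l(m)$ form
one interval with endpoints in $\T_{l(m)}$, and there are none unless
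$l(m)\ge k$.

Between neighboring points of $\T_L$, monotonicity of $F_n$ and $F$ keeps $R_n$
between its two end values, up to an error
$\sqrt nF(s_1)2^{-L}\le ua^{-1/10}$. Therefore
\[
\omega_k\le C2^{-k/100}u\,\Xi+ua^{-1/10}+\Gamma_k,\qquad
\Gamma_k=\frac2{\sqrt n}\Big(\sum_{m:\,l(m)\ge k}\max_{\T_{l(m)}}|M_m|
+\max_{\T_L}|\rho_n|\Big).
\]
By Lemma \ref{lem:dec},
$\|\Gamma_k\|\le2\sum_{l(m)\ge k}\theta_m+2\epsilon_n$. Thus
$\lim_k\limsup_n\|\omega_k\|=0$. Moreover $|M_0(s_0)|\le H_0$, so the case
$k=0$ and \eqref{eq:point} give
\[
\sup_A|R_n|\le Cu(\Xi+1)+\Gamma,\qquad\text{where }\|\Gamma\|\le C\Delta .
\]
All three assertions now follow, with the help of \eqref{eq:Xi}.
\end{proof}

\subsection{Part (i) and the sufficiency of \eqref{eq:CO}}

The right shells become left shells on replacing $X_i$ by $-X_i$. Squaring the
moment bound of Lemma \ref{lem:shell} and summing over the shells with weights
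$4^{k+1}$ gives \eqref{eq:max}, because $\sum v_k\le C\E W^2(X_0)$. Conversely,
$WR_1$ has a jump of size $W(X_0)$, so (B) implies $\E W^2(X_0)<\infty$.

For each $t$, either $\sum_j\|D_j(t)\|$ or $\sum_r2^{-r/2}\|V_{2^r}(t)\|$ is
finite. In both cases there is $d(t)=\PP_0d(t)\in L^2$ with
\begin{equation}\label{eq:mart}
\Big\|S_n(t)-\sum_{i=1}^nd(t)\circ T^i\Big\|=o(\sqrt n).
\end{equation}
In the first case $d(t)=\sum_{j\ge0}D_j(t)$. The second case is the theorem of
Maxwell and Woodroofe (2000); see Cuny (2017) for its dyadic form. By the
central limit theorem for stationary ergodic martingale differences, $R_n$ has
centered Gaussian finite-dimensional limits with covariance $\E[d(s)d(t)]$.

Assume \eqref{eq:CO}. By Lemma \ref{lem:shell}, $WR_n$ is asymptotically tight
on any finite union of shells. By symmetry, it remains to show that for
$\epsilon>0$,
\begin{equation}\label{eq:tail}
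\lim_{K\to\infty}\limsup_{n\to\infty}
\p\Big(\sup_{k\ge K}2^k\sup_{A_k^-}|R_n|>\epsilon\Big)=0 .
\end{equation}
Let $\beta_k=\max A_k^-$, $p_k=F(\beta_k)$,
$y_k=2^k\{\sqrt{p_k}+\Delta(A_k^-)\}$ and $a_k=\sqrt n2^{-k}y_k$. Then
$y_k^2\le4\max\{v_k,4^k\Delta^2(A_k^-)\}$. Hence
$\sum_k\exp(-\delta/y_k^2)<\infty$ for all $\delta>0$, and $y_k\to0$. Take $K$
so large that $y_k\le1$ for $k\ge K$.

If $k\ge K$ and $a_k\ge1$, then $2^k\le\sqrt n$. By \eqref{eq:shell}, these
shells contribute to the probability in \eqref{eq:tail} at most
\[
C\sum_{k\ge K}\big\{e^{-c\epsilon^2/y_k^2}
+\epsilon^{-2}4^k\Delta^2(A_k^-)\big\}
+C\epsilon^{-7/2}\sum_{k\ge K,\ 2^k\le\sqrt n}y_k^3(2^k/\sqrt n)^{1/8}.
\]
This tends to $0$ as $K\to\infty$, uniformly in $n$.

Let $k_0$ be the least $k\ge K$ with $a_k<1$, if there is one. Let $N_n$ count
the $i\le n$ with $X_i\le\beta_{k_0}$. Then $\E N_n\le a_{k_0}^2<1$. For every
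$k\ge K$ with $a_k<1$,
\[
2^k\sup_{A_k^-}|R_n|\le2^k\sqrt n\{F_n(\beta_k)+p_k\}
\le N_n\,n^{-1/2}\max_{i\le n}W(X_i)+y_k .
\]
Since $v_k\to0$, we have $n^{-1/2}\max_{i\le n}W(X_i)\to0$ in probability. This
proves \eqref{eq:tail}.

\subsection{The necessity of \eqref{eq:CO}}

Assume (C). By symmetry it suffices to prove \eqref{eq:CO} with $4^kp_k$ in
place of $v_k$. We may suppose that there are infinitely many left shells. Then
$W(\beta_k)=2^k$ and $\beta_k\to-\infty$.

For $t\in A$, \eqref{eq:point} and \eqref{eq:mart} give
$\|d(t)-D_0(t)\|\le C\Delta(A)$. The case $n=1$ of \eqref{eq:point} gives the
same bound for $\xi_0(t)-D_0(t)$. Hence
\begin{equation}\label{eq:close}
\sum_k4^k\|d(\beta_k)-\xi_0(\beta_k)\|^2<\infty .
\end{equation}
By (C), the sequence $2^kd(\beta_k)$ is relatively compact in $L^2$, and
therefore so is $2^k\xi_0(\beta_k)$. In particular $4^kp_k$ is bounded. Thus
$2^k\xi_0(\beta_k)\to0$ pointwise, and by compactness also in $L^2$. It follows
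that $2^kd(\beta_k)\to0$ in $L^2$.

Let $G$ be a linear isometry from $L^2(\p)$ into a space of centered Gaussian
variables. The limit process at the points $\beta_k$ has the law of
$(2^kG(d(\beta_k)))_k$. By uniform continuity of its paths, this sequence tends
to $0$ a.s. By \eqref{eq:close} and $2^kp_k\to0$, also
$2^kG(\one_{X_0\le\beta_k})\to0$ a.s. So the variables
$2^kG(\one_{\beta_{k+1}<X_0\le\beta_k})$ tend to $0$ a.s. They are independent,
with variances $r_k=4^k(p_k-p_{k+1})$. The Borel--Cantelli lemma gives
$\sum_k\exp(-\epsilon/r_k)<\infty$ for all $\epsilon>0$. Finally,
$4^kp_k=\sum_{i\ge0}4^{-i}r_{k+i}\le2\max_i2^{-i}r_{k+i}$ and $(r_k)$ is
bounded, so
\[
\sum_k\exp\{-\epsilon/(4^kp_k)\}
\le\sum_l\sum_{i\ge0}\exp(-\epsilon2^{i-1}/r_l)<\infty .
\]
This completes the proof of Theorem \ref{th:main}. \qed

\section{Proof of Theorem \ref{th:sharp}}

For $r\ge1$, cut $(2^{-r},2^{1-r}]$ into $N_r$ intervals $I_{r,s}$ of length
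$\lambda_r=2^{-r}/N_r$. Let $h_{r,s}$ equal $1$ on the left half of $I_{r,s}$,
$-1$ on its right half, and $0$ elsewhere. Let $m_r$ be odd, let
$\zeta_{r,s,i}$ be independent random signs, and put
\[
\eta_{r,s,i}=\operatorname{sign}(\zeta_{r,s,i-1}+\cdots+\zeta_{r,s,i-m_r}).
\]
Let $\chi_{r,s,i}\in\{0,1\}$ be stationary switches, specified below. They are
functions of further iid innovations up to time $i-m_r-1$, independent of the
signs. Using a new uniform variable at time $i$, draw $X_i$ from the density
\[
1+\tfrac12\sum_{r,s}\chi_{r,s,i}\,\eta_{r,s,i}\,h_{r,s}(x),\qquad0<x\le1 .
\]
This defines a causal process with uniform marginals.

For $t\in I_{r,s}$ and $j\ge1$ we have
$\E_0\xi_j(t)=\frac12\E_0(\chi_{r,s,j}\eta_{r,s,j})\int_0^th_{r,s}$. This
vanishes for $j>m_r$. For $j\le m_r$, the switch is $\F_{-1}$-measurable, and
$j-1$ of the signs are independent of $\F_0$. Their sum takes any given value
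with probability at most $Cj^{-1/2}$. Hence
\begin{equation}\label{eq:ex}
|D_j(t)|\le C\lambda_rj^{-1/2}\chi_{r,s,j}\one_{j\le m_r},\qquad
|V_n(t)|\le\lambda_r\min(n,m_r).
\end{equation}
For fixed $r$ put
\[
Z_{n,s}=\frac1{\sqrt n}\sum_{i=1}^nh_{r,s}(X_i),\qquad
Z'_{n,s}=\frac{\lambda_r}{2\sqrt n}\sum_{i=1}^n\chi_{r,s,i}\eta_{r,s,i}.
\]
Then $Z_{n,s}$ is the difference of the increments of $R_n$ over the two halves
of $I_{r,s}$. As $Z_{n,s}-Z'_{n,s}$ is a sum of martingale differences,
\begin{equation}\label{eq:ex2}
\sum_s\E(Z_{n,s}-Z'_{n,s})^2\le2^{-r}.
\end{equation}
The sums $n^{-1/2}\sum_{i\le n}\eta_{r,s,i}$ are independent for different $s$,
and asymptotically normal by $m_r$-dependence. We have
$\E(\eta_{r,s,i}\zeta_{r,s,i-j})\ge cm_r^{-1/2}$ for $1\le j\le m_r$. Projecting
on the linear span of the signs shows that the limiting variance is at least
$cm_r$. These constants do not depend on $r$.

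(i) Take $\chi\equiv1$ and $N_r=\lceil2^{-r}r^{-1}\sqrt{m_r\log m_r}\rceil$. By
\eqref{eq:ex}, the interval $(2^{-r},2^{1-r}]$ contributes
$\lambda_r\,o(\sqrt{m_r\log m_r})$ to \eqref{eq:b} as $m_r\to\infty$. Choose
$m_r$ so large that this contribution is at most $2^{-r}$, that
$N_r\ge m_r^{1/4}\ge r$, and that $\lambda_r\sqrt{m_r\log m_r}\ge r/2$. Then
\eqref{eq:b} holds. As $n\to\infty$, $\max_s|Z'_{n,s}|$ converges in law to the
maximum modulus of $N_r$ independent normal variables with variance at least
$cr^2/\log m_r$. For large $r$ this maximum exceeds a fixed multiple of $r$
with probability at least $1/2$. By \eqref{eq:ex2} and
$|Z_{n,s}|\le4\sup|R_n|$, the sequence $\sup|R_n|$ is not bounded in
probability.

(ii) Take $m_r=4^{r^2}+1$ and $N_r=2^{r^2-r}$, so that $\lambda_r=2^{-r^2}$.
There are $c_0>0$ and $n_r\uparrow\infty$ with
\[
\p\Big(\frac{\lambda_r}{2\sqrt{n_r}}\Big|\sum_{i\le n_r}\eta_{r,1,i}\Big|
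>c_0\Big)\ge\frac34 .
\]
Let $(\kappa_{r,i})_i$ be the stationary chain on $\{1,\ldots,N_r\}$ that at
each step is redrawn uniformly with probability $1/(4n_r)$, and otherwise keeps
its value. Put $\chi_{r,s,i}=\one\{\kappa_{r,i-m_r-1}=s\}$. Since
$\E\chi_{r,s,i}=1/N_r$, \eqref{eq:ex} gives
\[
\vartheta_j^2\le\frac Cj\sum_{r:\,m_r\ge j}\lambda_r^3=O(j^{-5/2}),\qquad
\sup_t\|D_j(t)\|^2\le\frac Cj\max_{r:\,m_r\ge j}2^r\lambda_r^3
\le j^{-5/2+o(1)}.
\]
Consequently
$\|R_n(s)-R_n(t)\|\le\sum_{j\ge0}\min\{|s-t|^{1/2},2\sup_x\|D_j(x)\|\}$ tends
to $0$ with $|s-t|$, uniformly in $n$. So (C) would make $R_n$ asymptotically
equicontinuous for the usual distance. But with probability at least $3/4$, the
same switch of level $r$ is on at all times $1,\ldots,n_r$. By independence,
$\p(\max_s|Z'_{n_r,s}|>c_0)\ge9/16$. In view of \eqref{eq:ex2} and
$\lambda_r\to0$, this contradicts equicontinuity. \qed

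\section{Proof of Theorem \ref{th:mix}}

We first show that large values of the $2$-variation of a block carry a
negligible second moment. We then chain over a small number of long blocks,
which are nearly independent.

Rio's (1993) inequality states that
$|{\rm cov}(U,U')|\le4\int_0^{\alpha_k}Q_UQ_{U'}$ if $U$ is a function of
$(X_l)_{l\le i}$ and $U'$ is a function of $(X_l)_{l\ge i+k}$. In particular,
\begin{equation}\label{eq:var}
{\rm var}\Big(\sum_{i=1}^nh(X_i)\Big)
\le Cn\sum_{k\ge0}\min\{q_k,\E h^2(X_0)\}\quad\text{if }|h|\le CW .
\end{equation}
For such $h$, \eqref{eq:DMR} implies the central limit theorem (Doukhan,
Massart and Rio, 1994). This gives the finite-dimensional convergence. Since
$\alpha_k\le q_k$ and $\alpha_k$ is monotone, we also have $\alpha_k=O(1/k)$.

\subsection{Analysis of the $2$-variation}

Let $\tilde\xi_i=W\xi_i$ and $\tilde S_n=WS_n$. These functions vanish at
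$\pm\infty$. Let $\Theta_i(t)$ be the total variation of $\tilde\xi_i$ on
$(-\infty,t]$. On the negative half line, $W(t)\one_{x\le t}$ has variation at
most $2W(x)$, so $WF$ has variation at most $2\E W(X_0)$. The positive half
line is symmetric. Thus $\Theta_i(\infty)\le CW(X_i)$. The function
$\mu=\E\Theta_0$ is bounded and continuous, since $W$ and $F$ are continuous.

For an interval $J$ let $|g|_J^2=\sup\sum_Ig(I)^2$, where the supremum is over
finite families of disjoint intervals $(s,t]$ with endpoints in $J$. For a
block $B$ of consecutive integers let $Y_B=|\sum_{i\in B}\tilde\xi_i|_\R$, and
write $Y_m=Y_{\{1,\ldots,m\}}$. Note that $\sup|\tilde S_m|\le Y_m$. The next
lemma adapts the argument of Rio (2000, Proposition 7.1).

\begin{lemma}\label{lem:rm}
For any finite family of disjoint intervals, $\sum_I\E\tilde S_m(I)^2\le Cm$.
Moreover $\E Y_m^2\le Cm\log^2(m+1)$.
\end{lemma}

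\begin{proof}
For any choice of signs, $\sum_I\pm\tilde\xi_i(I)$ is a function of $X_i$
bounded by $CW(X_i)$. Apply \eqref{eq:var} and average over the signs. This
gives the first claim, and likewise
$\sum_I{\rm var}\{\sum_{i\le m}\Theta_i(I)\}\le Cm$.

Let $\mathcal D_l$ be nested partitions of $\R$ into $2^l$ intervals with equal
increments of $\mu$, and let $m\le2^L<2m$. Every interval $(s,t]$ is a disjoint
union of at most two members of each $\mathcal D_l$, $l\le L$, and at most two
subintervals of members of $\mathcal D_L$. By the Cauchy--Schwarz inequality,
\[
Y_m^2\le(2L+4)\Big\{\sum_{l\le L}\sum_{I\in\mathcal D_l}\tilde S_m(I)^2
+\sum_{I\in\mathcal D_L}\Big(\sum_{i\le m}\Theta_i(I)\Big)^2\Big\}.
\]
The expression in braces has mean at most $C(L+1)m+Cm^22^{-L}$.
\end{proof}

\begin{lemma}\label{lem:cov}
If $B,B'$ are disjoint blocks and $y\ge0$, then
\[
|{\rm cov}\{(Y_B-y)_+,(Y_{B'}-y)_+\}|\le C\sum_{i\in B,\ j\in B'}q_{|j-i|}.
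\]
\end{lemma}

\begin{proof}
Let $B$ precede $B'$. Add the indices of $B$ one at a time, from left to right.
This writes $(Y_B-y)_+$ as a telescoping sum $\sum_{i\in B}U_i$. Here $U_i$ is
a function of $(X_l)_{l\le i}$, and $|U_i|\le|\tilde\xi_i|_\R\le CW(X_i)$
because $|\cdot|_\R$ is a seminorm. Adding the indices of $B'$ from right to
left gives $(Y_{B'}-y)_+=\sum_{j\in B'}U'_j$, where $U_j'$ is a function of
$(X_l)_{l\ge j}$ and $|U'_j|\le CW(X_j)$. Apply Rio's inequality to each pair
$U_i,U_j'$.
\end{proof}

\begin{lemma}\label{lem:large}
As $m\to\infty$ along the powers of $2$,
$\E[Y_m^2\one\{Y_m>m^{0.53}\}]=o(m)$.
\end{lemma}

\begin{proof}
For nonnegative numbers $Y,Y',x,y$,
\begin{equation}\label{eq:elem}
(Y+Y'-x-y)_+^2\le(Y-x)_+^2+(Y'-x)_+^2+12(Y-y/2)_+(Y'-y/2)_+ .
\end{equation}
To check this, let $Y\ge Y'$. The case $Y'\le y$ is clear. If $Y'>y$, the left
side is at most $\{(Y-x)_++Y'\}^2\le(Y-x)_+^2+3YY'$, and
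$YY'\le4(Y-y/2)(Y'-y/2)$.

Let $K\ge1$, $x_m=Km^{0.52}$ and $e_m(K)=m^{-1}\E(Y_m-x_m)_+^2$. Apply
\eqref{eq:elem} with $Y=Y_m$, $Y'=Y_{\{m+1,\ldots,2m\}}$, $x=x_m$ and
$y=x_{2m}-x_m$. Since $Y_{2m}\le Y+Y'$,
\[
e_{2m}(K)\le e_m(K)+r_m(K),\qquad r_m(K)=6m^{-1}\E[(Y-y/2)_+(Y'-y/2)_+].
\]
We have $\E(Y-y/2)_+\le\E Y^2/y$. So Lemmas \ref{lem:rm} and \ref{lem:cov}
give, uniformly in $K$,
\[
r_m(K)\le Cm^{-0.04}\log^4(m+1)+Cm^{-1}\sum_{k\le2m}kq_k .
\]
By \eqref{eq:DMR} this bound is summable over $m=1,2,4,\ldots$. As
$K\to\infty$, $e_1(K)$ and each $r_m(K)$ tend to $0$. By dominated convergence,
$\sup_ie_{2^i}(K)\to0$. Finally, for fixed $K$ and large $m$,
$Y_m^2\one\{Y_m>m^{0.53}\}\le4(Y_m-x_m)_+^2$.
\end{proof}

\subsection{Chaining over long blocks}

Let $m$ be the largest power of $2$ not exceeding $n^{11/12}$. Put
$g=\lfloor n^{1/3}\rfloor$ and $N=\lfloor n/(m+g)\rfloor$, which is of order
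$n^{1/12}$. Cut $\{1,\ldots,n\}$ into $N$ blocks $B_b$ of length $m$, each
followed by a gap of length $g$, and a last piece shorter than $m+g$. Let
$\zeta_b=n^{-1/2}\sum_{i\in B_b}\tilde\xi_i$, $\zeta=\zeta_1$ and
$Z=\sum_b\zeta_b$. By Lemma \ref{lem:rm},
\begin{equation}\label{eq:gaps}
\big\|\sup|WR_n-Z|\big\|\le Cn^{-1/2}(Ng+\sqrt{m+g}\,\log n)\to0 .
\end{equation}
Let $\delta=n^{-1/100}$. Since $\sqrt n\,\delta\ge m^{0.53}$, Lemma
\ref{lem:large} gives
\begin{equation}\label{eq:lind}
N\E[|\zeta|_\R^2\one\{|\zeta|_\R>\delta\}]\to0 .
\end{equation}

For a functional $h$, write $\Sigma(h)=\sum_b\{h(\zeta_b)-\E h(\zeta)\}$.
Suppose that $|h|\le H$ and $N\E h^2(\zeta)\le\sigma^2$. Each of the $N^4$
terms of $\E\Sigma(h)^4$ differs from its value for independent blocks by at
most $CH^4\alpha_g$. As $N^4\alpha_g=O(1)$,
\begin{equation}\label{eq:four}
\E\Sigma(h)^4\le C(\sigma^4+H^4).
\end{equation}

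For an interval $J$ define
\[
\omega(J)=\sup\sum_IN\E\zeta(I)^2
+N\E[|\zeta|_J^2\one\{|\zeta|_\R>\delta\}]+\frac{N\E|\zeta|_J^2}{\log^2n},
\]
with the same supremum as in $|\cdot|_J$. By Lemma \ref{lem:rm} and
\eqref{eq:lind}, $\omega(\R)\le C$. Put $\Omega(t)=\omega((-\infty,t])$. Each
term of $\omega$ is superadditive, so $\omega([s,t])\le\Omega(t)-\Omega(s)$.

The level sets of $\lfloor2^l\Omega\rfloor$ form nested partitions of $\R$ into
at most $C2^l$ intervals. By monotone convergence, each such interval $J$ has
$\omega(J)\le2^{-l}$. Choose a point in each of them. Let $J_l(t)$ be the
interval of level $l$ that contains $t$, and let $t_l$ be its chosen point.

We now use the adaptive truncation of Ossiander (1987). Fix $k\ge1$, let $n$ be
large, and let $N^2\le2^L<2N^2$. Put $O_l=|\zeta|_{J_l(t)}$, which is
nonincreasing in $l$. Let $\ell$ be the least $l\in[k,L)$ with $O_l>2^{-l/2}$,
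and let $\ell=L$ if there is none. Then
\begin{equation}\label{eq:chain}
\zeta(t)-\zeta(t_k)=\sum_{l=k+1}^Lh_{l,t}
+\sum_{l=k}^L\{\zeta(t)-\zeta(t_l)\}\one_{\ell=l},
\end{equation}
where $h_{l,t}=\{\zeta(t_l)-\zeta(t_{l-1})\}\one_{\ell\ge l}$. The $l$th term of
the last sum is bounded in modulus by $h'_{l,t}=O_l\one_{\ell=l}$. The
functionals $h_{l,t}$ and $h'_{l,t}$ depend on $t$ only through $J_l(t)$.

Let $k<l\le L$. Both functionals are bounded by $2^{-(l-1)/2}$, and the first
term of $\omega$ gives $N\E h_{l,t}^2\le2^{1-l}$. We claim that
\begin{equation}\label{eq:hprime}
N\E(h'_{l,t})^2\le Cl^22^{-l},\qquad N\E h'_{l,t}\le Cl^22^{-l/4}.
\end{equation}
If $l<L$ and $2^{-l/2}\ge\delta$, the first bound comes from the second term of
$\omega$. Otherwise $l\ge c\log n$, and it comes from the third term. For $l<L$
the second bound follows from $h'_{l,t}\le2^{l/2}(h'_{l,t})^2$. For $l=L$ it
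follows from the Cauchy--Schwarz inequality and $\sqrt N\le2^{L/4}$.

Summing \eqref{eq:four} over the intervals of level $l$, we obtain
\begin{equation}\label{eq:level}
\big\|\max_t|\Sigma(h_{l,t})|\big\|+\big\|\max_t|\Sigma(h'_{l,t})|\big\|
\le C(2^l\,l^44^{-l})^{1/4}=Cl2^{-l/4}.
\end{equation}

At level $k$ we have
$h'_{k,t}(\zeta_b)\le\Psi_b:=2(|\zeta_b|_\R-2^{-k/2-1})_+$ for all $t$. By
\eqref{eq:lind}, $N\E\Psi_1\to0$ and $N\E\Psi_1^2\to0$. By Lemma
\ref{lem:cov},
$\sum_{b\ne b'}|{\rm cov}(\Psi_b,\Psi_{b'})|\le C\sum_{j>g}q_j\to0$. Hence
$\|\sum_b\Psi_b\|\to0$.

Now sum \eqref{eq:chain} over the blocks and center each term, which is allowed
because $\E\zeta=0$. If $|h|\le h'$, then
$|\Sigma(h)|\le|\Sigma(h')|+2N\E h'$. Thus \eqref{eq:gaps}, \eqref{eq:hprime}
and \eqref{eq:level} give
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\Big\|\sup_t|(WR_n)(t)-(WR_n)(t_k)|\Big\|
\le C\sum_{l>k}l^22^{-l/4}.
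\end{equation}
There are at most $C2^k$ points $t_k$, and $WR_n$ has bounded variance at each
of them by \eqref{eq:var}. So \eqref{eq:final} with $k=1$ proves (B).

The partitions depend on $n$, so (C) needs one more step. Let $\phi(\eta)$ be
the supremum of $\|(WR_n)(s)-(WR_n)(t)\|$ over all $n$ and all $s,t$ with
$|\mu(s)-\mu(t)|\le\eta$. For such $s,t$, the variable
$|\tilde\xi_0(s)-\tilde\xi_0(t)|$ has mean at most $\eta$ and is dominated by
$CW(X_0)\in L^2$. By \eqref{eq:var}, $\phi(\eta)\to0$ as $\eta\to0$. For each
pair of intervals of level $k$, select one such pair $(s,t)$ in their product,
if there is one. Comparing every other pair with the selected one, we get
\begin{align*}
&\Big\|\sup_{|\mu(s)-\mu(t)|\le\eta}|(WR_n)(s)-(WR_n)(t)|\Big\|\\
&\qquad\le C2^k\phi(\eta)+4\Big\|\sup_t|(WR_n)(t)-(WR_n)(t_k)|\Big\|.
\end{align*}
Let $n\to\infty$, then $\eta\to0$, then $k\to\infty$. This proves asymptotic
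equicontinuity for the totally bounded pseudometric $|\mu(s)-\mu(t)|$, and
hence (C).

Finally, let $W\equiv1$ and let $F$ be arbitrary. Put
$U_i=F(X_i-)+\eta_i\{F(X_i)-F(X_i-)\}$, where the $\eta_i$ are iid uniform and
independent of $(X_i)$. The $U_i$ are uniform, and their mixing coefficients
are at most $\alpha_k$. Almost surely $\one_{X_i\le t}=\one_{U_i\le F(t)}$ for
all $t$. So the result for $(U_i)$ implies the result for $(X_i)$. \qed

\bigskip
\centerline{REFERENCES}
\medskip
{\small
\rf {\sc Berkes, I., H\"ormann, S.} and {\sc Schauer, J.} (2009). Asymptotic
results for the empirical process of stationary sequences. {\it Stochastic
Process. Appl.} {\bf 119} 1298--1324.

\rf {\sc Bradley, R. C.} (1997). On quantiles and the central limit question
for strongly mixing sequences. {\it J. Theoret. Probab.} {\bf 10} 507--555.

\rf {\sc Chibisov, D. M.} (1964). Some theorems on the limiting behavior of an
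empirical distribution function. {\it Trudy Mat. Inst. Steklov.} {\bf 71}
104--112.

\rf {\sc Cs\"org\H o, M., Cs\"org\H o, S., Horv\'ath, L.} and {\sc Mason, D.
M.} (1986). Weighted empirical and quantile processes. {\it Ann. Probab.} {\bf
14} 31--85.

\rf {\sc Cuny, C.} (2017). Invariance principles under the Maxwell--Woodroofe
condition in Banach spaces. {\it Ann. Probab.} {\bf 45} 1578--1611.

\rf {\sc Dedecker, J.} (2010). An empirical central limit theorem for
intermittent maps. {\it Probab. Theory Related Fields} {\bf 148} 177--195.

\rf {\sc Dedecker, J., Merlev\`ede, F.} and {\sc Rio, E.} (2013). Strong
approximation results for the empirical process of stationary sequences. {\it
Ann. Probab.} {\bf 41} 3658--3696.

\rf {\sc Doukhan, P., Massart, P.} and {\sc Rio, E.} (1994). The functional
central limit theorem for strongly mixing processes. {\it Ann. Inst. H.
Poincar\'e Probab. Statist.} {\bf 30} 63--82.

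\rf {\sc Freedman, D. A.} (1975). On tail probabilities for martingales. {\it
Ann. Probab.} {\bf 3} 100--118.

\rf {\sc Hannan, E. J.} (1973). Central limit theorems for time series
regression. {\it Z. Wahrsch. Verw. Gebiete} {\bf 26} 157--170.

\rf {\sc Maxwell, M.} and {\sc Woodroofe, M.} (2000). Central limit theorems
for additive functionals of Markov chains. {\it Ann. Probab.} {\bf 28}
713--724.

\rf {\sc O'Reilly, N. E.} (1974). On the weak convergence of empirical
processes in sup-norm metrics. {\it Ann. Probab.} {\bf 2} 642--651.

\rf {\sc Ossiander, M.} (1987). A central limit theorem under metric entropy
with $L_2$ bracketing. {\it Ann. Probab.} {\bf 15} 897--919.

\rf {\sc Peligrad, M.} and {\sc Utev, S.} (2005). A new maximal inequality and
invariance principle for stationary sequences. {\it Ann. Probab.} {\bf 33}
798--815.

\rf {\sc Phandoidaen, N.} and {\sc Richter, S.} (2021). Empirical process
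theory for nonsmooth functions under functional dependence. arXiv:2108.08512.

\rf {\sc Pinelis, I.} (1994). Optimum bounds for the distributions of
martingales in Banach spaces. {\it Ann. Probab.} {\bf 22} 1679--1706.

\rf {\sc Rio, E.} (1993). Covariance inequalities for strongly mixing
processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 29} 587--597.

\rf {\sc Rio, E.} (2000). {\it Th\'eorie asymptotique des processus
al\'eatoires faiblement d\'ependants.} Springer, Berlin.

\rf {\sc Rio, E.} (2017). {\it Asymptotic Theory of Weakly Dependent Random
Processes.} Springer, Berlin.

\rf {\sc Shao, Q. M.} and {\sc Yu, H.} (1996). Weak convergence for weighted
empirical processes of dependent sequences. {\it Ann. Probab.} {\bf 24}
2098--2127.

\rf {\sc van der Vaart, A. W.} and {\sc Wellner, J. A.} (1996). {\it Weak
Convergence and Empirical Processes.} Springer, New York.

\rf {\sc Wu, W. B.} (2004). Empirical processes of dependent random variables.
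arXiv:math/0412267.

\rf {\sc Wu, W. B.} (2008). Empirical processes of stationary sequences. {\it
Statist. Sinica} {\bf 18} 313--333.
\par}

\end{document}
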